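\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[lined,boxed,ruled,norelsize,algo2e,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\osc}{\textup{osc}}
\newcommand{\Law}{\textup{Law}}
\newcommand{\clip}{\textup{clip}}
\newcommand{\dd}{\textup{d}}
\newcommand{\dkl}{D_{\textup{KL}}}
\newcommand{\dtv}{D_{\textup{TV}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inprod}[2]{\langle#1,#2\rangle}
\newcommand{\Par}[1]{\left(#1\right)}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
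\newcommand{\vhi}{\varphi}
\newcommand{\tilt}{\mathcal{T}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{Sampling with Arbitrary Mirror Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirror descent works with any convex regularizer, whereas high-accuracy non-Euclidean samplers have needed the regularizer to be self-concordant or a log-Laplace transform. We remove these requirements. Let $\psi$ be an arbitrary known convex function in dimension $d$. If $V$ is $\alpha$-strongly convex and $\beta$-smooth relative to $\psi$, we sample from $\exp(-V)$ with $\tO(\frac\beta\alpha d)$ first-order queries and no warm start. If $F$ is convex and $G$-Lipschitz in any norm in which $\psi$ is $1$-strongly convex, we sample from $\exp(-F-\psi)$ with $\tO(G^2)$ stochastic value queries from a warm start, which is optimal, and with $\tO(G^2+\min\{d,G^3\})$ queries without one. All of these bounds are polylogarithmic in the accuracy. As a consequence, the Euclidean zeroth-order query bound for private convex optimization holds in every normed space. The proofs rest on an approximate form of functional stochastic localization that exists for every convex function, and on a way to run a localization chain with far fewer queries than steps.
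\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Mirror descent \cite{NY83} asks very little of its regularizer $\psi$. Write $f\preceq g$ when $g-f$ is convex. If $\alpha\psi\preceq V\preceq\beta\psi$, mirror descent minimizes $V$ at a linear rate governed by $\frac\beta\alpha$ \cite{BBT17,LFN18}. If $F$ is Lipschitz in a norm in which $\psi$ is strongly convex, it minimizes $F+\psi$ at a dimension-free rate. Neither guarantee depends on how quickly $\nabla^2\psi$ varies. Finding a sampler with the same generality has been a goal of the work on mirror Langevin algorithms \cite{HKRC18,ZPFP20,AC21,LTVW22} and on non-Euclidean proximal samplers \cite{GLL+25,GST26}. The difficulty is that a sampler must inject noise shaped like $(\nabla^2\psi)^{-1}$, and this shape changes as the noise moves the iterate.

\paragraph{Functional stochastic localization.} Gu, Shi, and Tian \cite{GST26} approach this goal through Eldan's stochastic localization \cite{Eld13}. Let $\tilt_{\vy}f$ be the density $\propto\exp(\inprod{\vy}{\cdot})f$. They ask whether, for an arbitrary convex $\psi$ and a density $\pi$, there is a random tilt $Y$ with
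\begin{equation}\label{eq:fsl}
\E\left[\tilt_Y\Par{\exp(-\tau\psi)\pi}\right]=\pi .
\end{equation}
They construct $Y$ when $\tau\psi$ is an integer multiple of a log-Laplace transform (LLT), and bound the mixing time of the resulting Gibbs sampler from a warm start. Some such restriction is forced: dividing \eqref{eq:fsl} by $\exp(-\tau\psi)\pi$ shows that $\exp(\tau\psi)$ is the Laplace transform of a positive measure. In particular $\psi$ must be real-analytic, which already excludes $\norm{\cdot}_p^2$ for $p<2$.

\paragraph{Two sampling questions.} This leaves open the counterparts of both mirror descent guarantees. First, are relative smoothness and relative strong convexity enough for fast sampling, with no further assumption on $\psi$? Second, can one sample from $\exp(-F-\psi)$ at the Euclidean rate for every norm and every strongly convex $\psi$? The design of efficient samplers for the latter class was posed as an open problem in \cite{GLL+23}. We answer the first question affirmatively. We answer the second affirmatively from a warm start, and from no warm start throughout the parameter range relevant to private optimization.

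\subsection{Our approach}\label{ssec:approach}

We work in the standard setting of mirror descent. Let $\osc f:=\sup f-\inf f$.

\begin{problem}\label{prob:main}
Let $\calX\subset\R^d$ be bounded, open, and convex, and let $\psi,F:\calX\to\R$ be convex with $\osc\,\psi+\osc\,F\le R$, where $R\ge2$. Given $\calX$, $\psi$, $R$, an accuracy $\delta\in(0,\frac12)$, and query access to $F$, output a point whose law is within total variation distance $\delta$ of $\pi\propto\exp(-F-\psi)$.
\end{problem}

We count queries to $F$, in expectation. Work that involves only $\psi$ and $\calX$ is not charged, as is usual for the proximal step of mirror descent and for the diffusion step in \cite{AC21}. Appendix~\ref{app:time} discusses the cost of this work. A \emph{first-order query} returns the value and a subgradient at a point.

\begin{theorem}\label{thm:smooth}
Suppose $F\preceq\kappa\psi$ for some $\kappa\ge1$. Then Problem~\ref{prob:main} can be solved with
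\[O\Par{\kappa d\log^3\frac{\kappa dR}{\delta}}\]
first-order queries.
\end{theorem}

Here $\psi$ need not be differentiable or strictly convex; it may be piecewise linear. Constraints and known convex penalties are covered, since they can be absorbed into $\calX$ and $\psi$. For barriers and unbounded domains we obtain a bound that involves only $\frac\beta\alpha$, $d$, and $\delta$.

\begin{corollary}\label{cor:unbounded}
Let $V,\psi$ be differentiable convex functions on an open convex set, with $\alpha\psi\preceq V\preceq\beta\psi$ for $0<\alpha\le\beta$ and $\exp(-V)$ integrable. Given a minimizer of $V$, we can sample within total variation distance $\delta$ of $\pi\propto\exp(-V)$ with $O(\frac{\beta d}{\alpha}\log^3\frac{\beta d}{\alpha\delta})$ first-order queries to $V$.
\end{corollary}

For Lipschitz targets we use a much weaker oracle. We let $F=\E_i f_i$ be an average of convex functions. The algorithm can draw indices $i$ from their distribution, and a \emph{value query} evaluates a drawn $f_i$ at one point.

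\begin{theorem}\label{thm:lip}
Let $G\ge1$, and suppose one of the following holds.
\begin{enumerate}
\item[(a)] $\psi$ is $1$-strongly convex in some norm $\norm{\cdot}$, and every $f_i$ is $G$-Lipschitz in $\norm{\cdot}$.
\item[(b)] $\psi$ is $C^2$ with $\nabla^2\psi\succ0$, and every $f_i$ satisfies $\norm{\nabla f_i}_{(\nabla^2\psi)^{-1}}\le G$ almost everywhere.
\end{enumerate}
Then Problem~\ref{prob:main} can be solved with the following numbers of value queries.
\begin{enumerate}
\item[(1)] $O(G^2\log^2\frac{GM}{\delta})$, given one sample from a law $\mu$ with $\chi^2(\mu\|\pi)\le M$, where $M\ge2$.
\item[(2)] $O(G^3\log^2\frac G\delta)$, with no warm start.
\item[(3)] $O((G^2+d)\log^2\frac{GdR}{\delta})$, with no warm start, under (a).
\end{enumerate}
\end{theorem}

Bounds (1) and (2) do not depend on $d$, $R$, or the geometry, even logarithmically. A one-dimensional example shows that $\Omega(G^2)$ queries are needed (Section~\ref{ssec:lipproof}). So (1) is optimal up to logarithmic factors, and so is (3) when $G^2\ge d$. In Section~\ref{sec:dp} we deduce from (3) that the Euclidean query bound of \cite{GLL22} for private convex optimization holds in every norm. In \cite{GST26} this was obtained for $\ell_p$ norms, assuming a warm start.

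\paragraph{Localizing with any convex function.} Let $\Psi$ be the LLT of the Fenchel conjugate of $\tau\psi$. We show in Section~\ref{sec:loc} that away from a negligible boundary layer, $\Psi-\tau\psi$ has oscillation $\tO(d)$, for every convex $\psi$ and every real $\tau>0$. Thus \eqref{eq:fsl} always holds up to an additive $\tO(d)$ in the exponent, and Appendix~\ref{app:lower} shows that this error is unavoidable. The error looks large, but the mixing analysis only sees $\frac1\tau\Psi$. Once $\tau$ exceeds the error, $\frac1\tau\Psi$ is a bounded perturbation of $\psi$, which one rejection step removes. Section~\ref{sec:outer} shows that the resulting sampler needs $\tO(\tau)$ steps from a fixed point.

\paragraph{Relatively smooth targets.} When $\tau\approx\kappa d$, the function $F$ is nearly affine on each localized measure. These measures can be far from Gaussian, and the mode may sit on a kink, so the usual linearization at the mode is awkward. In Section~\ref{sec:smooth} we instead linearize repeatedly at the \emph{mean} of the current proposal, and prove that $O(\log R)$ rounds give an exact rejection sampler.

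\paragraph{Lipschitz targets.} Our chain always takes at least $d$ steps, so a dimension-free bound must use fewer queries than steps. In Section~\ref{sec:lip} we run the chain for many steps while ignoring $F$, and then apply one test to the whole block. The drift of $F$ over a block cannot be bounded pointwise without curvature assumptions. We avoid it by writing the increment of $F$ as the difference of two log-likelihood ratios, one for the path and one for its time reversal. This argument (Proposition~\ref{prop:block}) applies to any two-state Gibbs sampler.

\subsection{Prior work}

\paragraph{Mirror Langevin algorithms.} Under $\alpha\psi\preceq V\preceq\beta\psi$, Ahn and Chewi \cite{AC21} use $\tO(\frac{(\beta+M_\psi L)d}{\alpha\delta^2})$ gradient queries. They assume that $\psi$ is $M_\psi$-self-concordant, that $V$ is $L$-Lipschitz relative to $\psi$, and that the mirror diffusion can be simulated exactly. A high-accuracy method under the same assumptions appears in \cite{CCRZ26}. The analyses in \cite{ZPFP20,LTVW22} use a modified form of self-concordance. The Metropolized samplers of \cite{SWW24,SWW25,KV24} use self-concordance, and reach a linear dependence on $d$ from a warm start under strengthened versions of it. To our knowledge, Theorem~\ref{thm:smooth} is the first bound of this kind under the hypotheses of \cite{BBT17,LFN18} alone. For Lipschitz $V$, \cite{AC21} needs no self-concordance, but uses gradients and a number of queries polynomial in $\frac1\delta$.

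\paragraph{Proximal sampling.} In Euclidean geometry, the proximal sampler achieves $\tO(\kappa d)$ queries for smooth targets \cite{LST21} and $\tO(G^2)$ value queries for Lipschitz targets \cite{GLL22}. The smooth bound has since been improved to $\tO(\kappa\sqrt d)$ \cite{FYC23}, and to $d^{o(1)}$ for condition number $2$ with unrestricted computation \cite{Ope26}. We do not match these improvements. The LLT proximal sampler was introduced in \cite{GLL+25}, sharpened in \cite{GST26}, and applied to the logarithmic barrier in \cite{GSTY26}. Applying the Fenchel transform and then the LLT was suggested in \cite{GLL+25} as a way to design new regularizers, and for $\psi=0$ it gives the universal barrier \cite{NN94}. We use it to sample from the target defined by the original $\psi$. For general norms, \cite{GLL+23} reduces to the Euclidean sampler and loses a factor of up to $d$.

\paragraph{Techniques.} The transport potential of Section~\ref{sec:outer} is the one used in \cite{AC21}. Two ingredients of that section also appear in \cite[Appendix D]{GST26}, which combines them under an additional assumption on the LLT. Running a cheap chain for many steps before one test is the surrogate transition method \cite{Liu01}; see \cite{KS26} for a recent Euclidean analysis. Our time-reversal identity is a multiplicative analog of the Lyons--Zheng decomposition \cite{LZ88}, and our test uses the Poisson estimator \cite{BPRF06}.

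\section{Preliminaries}\label{sec:prelims}

Vectors are in lowercase bold, and $\mathbb{B}(\vx,r)$ is an open Euclidean ball. The letter $C$ denotes a sufficiently large universal constant. We use the Donsker--Varadhan inequality $\E_\mu f\le\dkl(\mu\|\rho)+\log\E_\rho e^f$.

\paragraph{Log-concave measures.} We need two standard tail bounds.

\begin{fact}\label{fact:potential}
Let $\rho\propto\exp(-U)$ on a convex subset of $\R^d$, where $U$ is convex with minimum $0$. Then $\E_\rho e^{U/2}\le2^d$. Hence $\E_\mu U\le2\dkl(\mu\|\rho)+2d\log2$ for every $\mu$.
\end{fact}
\begin{proof}
If $\vx^\star$ is a minimizer, then $U(\frac{\vx+\vx^\star}2)\le\frac12U(\vx)$. Changing variables gives $\int e^{-U/2}\le2^d\int e^{-U}$. The second claim is Donsker--Varadhan.
\end{proof}

\begin{fact}[Borell's lemma, Section 2.4, \cite{BGVV14}]\label{fact:borell}
There is a universal $C_0\ge1$ such that every real random variable $\xi$ with a log-concave density satisfies $\E\exp(\frac{|\xi|}{C_0\E|\xi|})\le2$.
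\end{fact}

\paragraph{Log-Laplace transforms.} Let $\vhi:\R^d\to\R$ be convex, and let
\[\Psi(\vx):=\log\int\exp\Par{\inprod{\vx}{\vy}-\vhi(\vy)}\dd\vy,\qquad \sfk_{\vx}(\vy):=\exp\Par{\inprod{\vx}{\vy}-\vhi(\vy)-\Psi(\vx)}.\]
Fix a convex body $\calK$ in the interior of $\{\Psi<\infty\}$. Near $\calK$ the function $\Psi$ is smooth, and $\sfk_{\vx}$ is a density with mean $\nabla\Psi(\vx)$ and covariance $\nabla^2\Psi(\vx)\succ0$. Directly from the definition,
\begin{equation}\label{eq:klbreg}
\dkl(\sfk_{\vx}\|\sfk_{\vz})=D^\Psi(\vz\|\vx):=\Psi(\vz)-\Psi(\vx)-\inprod{\nabla\Psi(\vx)}{\vz-\vx}.
\end{equation}
Let $\rho$ be a density on $\calK$, and draw $X\sim\rho$ and $Y\sim\sfk_X$. The law of $X$ given $Y=\vy$ is
\begin{equation}\label{eq:posterior}
\rho^{\vy}:=\tilt_{\vy}\Par{\exp(-\Psi)\rho},\qquad\text{so that}\qquad\E[\rho^Y]=\rho .
\end{equation}
The \emph{proximal sampler} $\sfP_\rho$ moves from $\vx$ by drawing $\vy\sim\sfk_{\vx}$ (the forward step) and then $\vx'\sim\rho^{\vy}$ (the backward step). It is reversible for $\rho$ and positive semidefinite on $L^2(\rho)$.

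\paragraph{Functional inequalities.} Following \cite{GST26}, $\rho$ satisfies an \emph{$\alpha$-$\Psi$-PI} if $\alpha\Var_\rho[f]\le\E_\rho\norm{\nabla f}^2_{(\nabla^2\Psi)^{-1}}$ for all Lipschitz $f$. Below, $V$ is a continuous convex function on $\calK$.

\begin{fact}[\cite{BL76,HS87}]\label{fact:bl}
If $V\succeq\alpha\Psi$, then the density $\propto\exp(-V)$ on $\calK$ satisfies an $\alpha$-$\Psi$-PI. If also $\osc\,h\le1$, then the density $\propto\exp(-V-h)$ satisfies an $\frac\alpha e$-$\Psi$-PI.
\end{fact}

\begin{fact}[Theorem 1, \cite{GST26}]\label{fact:gap}
If $\rho$ satisfies an $\alpha$-$\Psi$-PI, then $\sfP_\rho$ has spectral gap at least $\frac{\alpha}{1+\alpha}$.
\end{fact}
\begin{proof}
We recall the argument, since our $\Psi$ is not finite everywhere. For bounded $h$, let $g(\vx):=\E_{\sfk_{\vx}}h$. Then $\nabla g(\vx)$ is the covariance of $h(Y)$ and $Y$ under $\sfk_{\vx}$, so Cauchy--Schwarz gives $\norm{\nabla g(\vx)}^2_{(\nabla^2\Psi(\vx))^{-1}}\le\Var_{\sfk_{\vx}}[h]$. By the PI and the law of total variance, $\alpha\Var[g(X)]\le\Var[h(Y)]-\Var[g(X)]$. So the operator $h\mapsto g$ has squared norm at most $\frac1{1+\alpha}$ on mean-zero functions, and $\sfP_\rho$ is its product with its adjoint.
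\end{proof}

\begin{fact}[cf.\ \cite{AS94}]\label{fact:conc}
Let $\rho$ satisfy an $\alpha$-$\Psi$-PI, and let $f$ be Lipschitz with $\norm{\nabla f}^2_{(\nabla^2\Psi)^{-1}}\le\alpha\sigma^2$ almost everywhere. Then
\begin{equation}\label{eq:conc}
\log\E_\rho\exp\Par{t(f-\E_\rho f)}\le t^2\sigma^2\qquad\text{for all }|t|\le1/\sigma .
\end{equation}
\end{fact}
\begin{proof}
Call the left side $c(t)$. The PI for $e^{tf/2}$ gives $c(t)\le2c(\frac t2)-\log(1-\frac{t^2\sigma^2}4)\le2c(\frac t2)+\frac{t^2\sigma^2}3$. Iterate, using $2^jc(2^{-j}t)\to0$.
\end{proof}

For laws $\mu,\rho$ on $\calK$, let $W^\Psi(\mu\|\rho)$ be the minimum of $\E D^\Psi(Z\|X)$ over couplings of $Z\sim\mu$ and $X\sim\rho$. This cost is jointly convex under mixtures \cite[Theorem 4.8]{Vil09}.

\begin{fact}[\cite{Cor17}]\label{fact:transport}
If $\rho\propto\exp(-V)$ on $\calK$ and $V\succeq\alpha\Psi$, then $\alpha W^\Psi(\mu\|\rho)\le\dkl(\mu\|\rho)$ for every $\mu$.
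\end{fact}
\begin{proof}
Assume the right side is finite. Let $(Z,X)$ be the optimal coupling for the quadratic cost, and let $X_t:=(1-t)X+tZ$. Displacement convexity of the entropy \cite{McC97} and convexity of $V-\alpha\Psi$ give
\[0\le\dkl(\Law(X_t)\|\rho)\le t\dkl(\mu\|\rho)-\alpha\E\left[(1-t)\Psi(X)+t\Psi(Z)-\Psi(X_t)\right].\]
Divide by $t$ and let $t\to0$.
\end{proof}

\section{Localization for an Arbitrary Convex Function}\label{sec:loc}

We now work in the setting of Problem~\ref{prob:main}. All of our hypotheses are preserved by affine changes of variables, so by John's theorem we assume
\begin{equation}\label{eq:john}
\mathbb{B}(\vzero,1)\subseteq\calX\subseteq\mathbb{B}(\vzero,d).
\end{equation}
For parameters $\tau>0$ and $\eta\in(0,\frac12]$, we use the notation of Section~\ref{sec:prelims} with
\[\vhi(\vy):=\sup_{\vz\in\calX}\left\{\inprod{\vz}{\vy}-\tau\psi(\vz)\right\},\qquad\calK:=(1-\eta)\overline{\calX}.\]
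The next proposition and \eqref{eq:posterior} together give our approximate form of \eqref{eq:fsl}.

\begin{proposition}\label{prop:smoothing}
The LLT $\Psi$ is finite on $\calX$, we have $\pi(\calK)\ge1-\eta(d+R)$, and
\begin{equation}\label{eq:Lambda}
\osc_{\calK}(\Psi-\tau\psi)\le\Lambda:=1+d\log\frac{2d(1+\tau R)}{\eta}.
\end{equation}
\end{proposition}
\begin{proof}
For $\vx\in\calK$, define the Fenchel--Young gap
\[g_{\vx}(\vy):=\vhi(\vy)+\tau\psi(\vx)-\inprod{\vx}{\vy}=\sup_{\vz\in\calX}\left\{\inprod{\vz-\vx}{\vy}-\tau(\psi(\vz)-\psi(\vx))\right\}\ge0 .\]
Then $\Psi(\vx)-\tau\psi(\vx)=\log\int e^{-g_{\vx}}$. If $\vy_0$ is a subgradient of $\tau\psi$ at $\vx$, then
\[g_{\vx}(\vy)\le\sup_{\vz\in\calX}\inprod{\vz-\vx}{\vy-\vy_0}\le2d\norm{\vy-\vy_0}_2 .\]
On the other hand $\mathbb{B}(\vx,\eta)\subseteq\calX$, so
\begin{equation}\label{eq:growth}
g_{\vx}(\vy)\ge\max\{0,\eta\norm{\vy}_2-\tau R\}\ge\frac{\eta\norm{\vy}_2}{1+\tau R}-1 .
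\end{equation}
With $c_d:=\int e^{-\norm{\vy}_2}\dd\vy$, these bounds give
\[c_d(2d)^{-d}\le\int e^{-g_{\vx}}\le e\,c_d\Par{\frac{1+\tau R}{\eta}}^d ,\]
which proves \eqref{eq:Lambda}. Since $\eta$ was arbitrary, $\Psi$ is finite on $\calX$.

Finally, $V:=F+\psi$ satisfies $V((1-\eta)\vx)\le V(\vx)+\eta R$ by convexity. Changing variables gives $\pi(\calK)\ge(1-\eta)^de^{-\eta R}\ge1-\eta(d+R)$.
\end{proof}

Note that $\Lambda\ge d$, and that $\Lambda$ grows only logarithmically in $\tau$. For Lipschitz targets we also need $\Psi$ to retain the curvature of $\tau\psi$. The first part of the next lemma is the duality result of \cite{GLL+25}.

\begin{lemma}\label{lem:curvature}
Under (a) of Theorem~\ref{thm:lip}, $\Psi$ is $\tau$-strongly convex in $\norm{\cdot}$. Under (b), $\nabla^2\Psi\succeq\frac\tau2\nabla^2\psi$ on $\calK$ for all $\tau$ above a threshold depending only on $\psi$ and $\calK$. In both cases, for all large $\tau$,
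\begin{equation}\label{eq:gradbound}
\norm{\nabla f}^2_{(\nabla^2\Psi)^{-1}}\le\frac{2G^2}\tau\quad\text{almost everywhere on }\calK,\text{ for }f=F\text{ and for every }f=f_i .
\end{equation}
\end{lemma}
\begin{proof}
Under (a), $\nabla\vhi$ is bounded and $\frac1\tau$-Lipschitz from $\norm{\cdot}_*$ to $\norm{\cdot}$. Given $\vv$, choose $\vw$ with $\norm{\vw}_*=1$ and $\inprod{\vv}{\vw}=\norm{\vv}$, and let $s(\vy):=\inprod{\nabla\vhi(\vy)-\vx}{\vw}$. Integration by parts gives $\E_{\sfk_{\vx}}[sh]=\E_{\sfk_{\vx}}[\partial_{\vw}h]$ for Lipschitz $h$. Taking $h=1$, $h=\inprod{\vv}{\cdot}$, and $h=s$ shows that $\E s=0$, $\E[s\inprod{\vv}{Y}]=\norm{\vv}$, and $\E s^2\le\frac1\tau$. By Cauchy--Schwarz, $\nabla^2\Psi(\vx)[\vv,\vv]=\Var\inprod{\vv}{Y}\ge\tau\norm{\vv}^2$.

Under (b), the conjugate $\psi^*$ is $C^2$ on the open set $\nabla\psi(\calX)$, with Hessian $(\nabla^2\psi(\vx))^{-1}$ at $\nabla\psi(\vx)$. For $Y\sim\sfk_{\vx}$, the variable $\tau^{-1/2}(Y-\tau\nabla\psi(\vx))$ has covariance $\frac1\tau\nabla^2\Psi(\vx)$ and density $\propto\exp(-h_{\tau,\vx})$, where
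\[h_{\tau,\vx}(\vu):=\tau\Par{\psi^*\Par{\nabla\psi(\vx)+\tfrac{\vu}{\sqrt\tau}}-\psi^*(\nabla\psi(\vx))-\tfrac{\inprod{\vx}{\vu}}{\sqrt\tau}}.\]
Let $\tau_n\to\infty$ and $\vx_n\to\vx$ in $\calK$. Then $h_{\tau_n,\vx_n}(\vu)\to\frac12\norm{\vu}^2_{(\nabla^2\psi(\vx))^{-1}}$ locally uniformly. These functions are convex, nonnegative, and zero at the origin, so they eventually exceed $c(\norm{\vu}_2-1)$ for some $c>0$. By dominated convergence the covariances tend to $\nabla^2\psi(\vx)$. Hence $\frac1\tau\nabla^2\Psi\to\nabla^2\psi$ uniformly on the compact set $\calK$, which gives the second claim.

The bound \eqref{eq:gradbound} follows for each $f_i$. It holds for $F$ because both Lipschitz conditions are preserved by averaging.
\end{proof}

\section{Proximal Sampling from a Point}\label{sec:outer}

In this section we assume $\tau\ge\Lambda$. Then $h:=\frac1\tau\Psi-\psi$ has oscillation at most $1$ on $\calK$. We run the proximal sampler on the surrogate target
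\[\hpi\propto\exp\Par{-F-\tfrac1\tau\Psi}\quad\text{on }\calK,\]
and correct for $h$ at the end (Algorithm~\ref{alg:outer}). The backward step samples from
\begin{equation}\label{eq:backward}
\hpi^{\vy}\propto\exp(-F-U_{\vy})\quad\text{on }\calK,\qquad\text{where }U_{\vy}:=\Par{1+\tfrac1\tau}\Psi-\inprod{\vy}{\cdot}.
\end{equation}
This is the only step that queries $F$.

\begin{algorithm2e}[ht]
\caption{Proximal sampling with an arbitrary mirror map}
\label{alg:outer}
\DontPrintSemicolon
\textbf{Input:} parameters $\tau,\eta$ with $\tau\ge\Lambda$, iteration count $N$\;
$\vx_0\gets\vzero$\;
\For{$0\le j<N$}{
$\vy_j\sim\sfk_{\vx_j}$\;
$\vx_{j+1}\sim\hpi^{\vy_j}$\;
}
\textbf{Return} $\vx_N$ with probability $\exp(h(\vx_N)-h(\vzero)-1)$, and otherwise restart
\end{algorithm2e}

\begin{lemma}\label{lem:threepoint}
Let $\mu$ be any law on $\calK$ and let $\mu':=\mu\sfP_{\hpi}$. Then
\[\dkl(\mu'\|\hpi)+\Par{1+\tfrac1\tau}W^\Psi(\hpi\|\mu')\le W^\Psi(\hpi\|\mu).\]
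\end{lemma}
\begin{proof}
Let $(Z,X)$ attain $W^\Psi(\hpi\|\mu)$, and given $(Z,X)$ draw $Y\sim\sfk_X$. Let $\Pi(\vz,\vy):=\hpi(\vz)\sfk_{\vz}(\vy)$, and let $\Pi^Y$ be its second marginal. We expand $I:=\dkl(\Law(Z,Y)\|\Pi)$ by the chain rule in both orders.

First condition on $Z$, whose law is $\hpi$. Convexity of the KL divergence and \eqref{eq:klbreg} give
\[I=\E\,\dkl(\Law(Y\mid Z)\|\sfk_Z)\le\E\,\dkl(\sfk_X\|\sfk_Z)=W^\Psi(\hpi\|\mu).\]
Next condition on $Y$:
\[I=\dkl(\Law(Y)\|\Pi^Y)+\E\,\dkl(\Law(Z\mid Y)\|\hpi^Y).\]
The backward step maps $\Law(Y)$ to $\mu'$ and $\Pi^Y$ to $\hpi$. By data processing, the first term is at least $\dkl(\mu'\|\hpi)$. By Fact~\ref{fact:transport} and \eqref{eq:backward}, the second term is at least $(1+\frac1\tau)\E\,W^\Psi(\Law(Z\mid Y)\|\hpi^Y)$. Averaged over $Y$, the two arguments of $W^\Psi$ are $\hpi$ and $\mu'$, so joint convexity finishes the proof.
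\end{proof}

\begin{proposition}\label{prop:outer}
Let $\eta=\frac{\delta}{2(d+R)}$, $\tau\ge\Lambda$, and $N=\lceil C\tau\log\frac{d\tau R}{\delta}\rceil$. Suppose that for every $\vy$ we can sample within total variation distance $\frac{\delta}{60N}$ of $\hpi^{\vy}$ with $q$ expected queries. Then Algorithm~\ref{alg:outer} solves Problem~\ref{prob:main} with $O(Nq)$ expected queries.
\end{proposition}
\begin{proof}
Let $\mu_j$ be the law of $\vx_j$ when the backward steps are exact. If $\vz\in\calK$ then $-\vz/d\in\calK$ by \eqref{eq:john}, and convexity gives $-\inprod{\nabla\Psi(\vzero)}{\vz}\le d(\Psi(-\vz/d)-\Psi(\vzero))$. Therefore
\[W^\Psi(\hpi\|\mu_0)\le(d+1)\,\osc_{\calK}\Psi\le(d+1)\tau(R+1).\]
Iterating Lemma~\ref{lem:threepoint},
\[\dkl(\mu_N\|\hpi)\le W^\Psi(\hpi\|\mu_{N-1})\le\Par{1+\tfrac1\tau}^{-(N-1)}(d+1)\tau(R+1).\]
By Pinsker's inequality, $\dtv(\mu_N,\hpi)\le\frac\delta{60}$. Inexact backward steps add at most $\frac\delta{60}$.

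The acceptance probability always lies in $[e^{-2},1]$, so there are $O(1)$ runs in expectation. Reweighting by it turns $\hpi$ into $\pi$ conditioned on $\calK$, and increases total variation distance by a factor of at most $2e^2\le15$. Since $\pi(\calK)\ge1-\frac\delta2$, the total error is at most $\delta$.
\end{proof}

\section{Relatively Smooth Targets}\label{sec:smooth}

To prove Theorem~\ref{thm:smooth}, it remains to implement the backward step when $F\preceq\kappa\psi$. Algorithm~\ref{alg:inner} searches for an affine function $\ell\le F$ that is close to $F$ under the proposal $\propto\exp(-\ell-U_{\vy})$. Computing with these proposals needs no queries.

\begin{algorithm2e}[ht]
\caption{Backward step under relative smoothness}
\label{alg:inner}
\DontPrintSemicolon
\textbf{Input:} $\vy\in\R^d$. Below, $\rho_j$ is the density $\propto\exp(-\ell_j-U_{\vy})$ on $\calK$, and $\vm_j$ is its mean\;
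$J\gets\lceil\log_2(2R)\rceil$, and $\ell_0\gets$ the constant function $F(\vzero)-R$\;
\For{$0\le j<J$}{
$\ell_{j+1}\gets F(\vm_j)+\inprod{\vv}{\cdot-\vm_j}$, where $\vv$ is a subgradient of $F$ at $\vm_j$\;
}
Draw $\vx\sim\rho_J$. \textbf{Return} it with probability $\exp(\ell_J(\vx)-F(\vx))$, and otherwise draw again
\end{algorithm2e}

\begin{proposition}\label{prop:inner}
Suppose $F\preceq\kappa\psi$ and $\tau\ge72C_0\kappa\Lambda$. For every $\vy$, Algorithm~\ref{alg:inner} returns an exact sample from $\hpi^{\vy}$ with $O(\log R)$ expected first-order queries.
\end{proposition}
\begin{proof}
Every $\ell_j$ is a minorant of $F$, so the output has law $\hpi^{\vy}$. We must bound the acceptance probability from below. Define
\[\theta:=\frac{\kappa\Lambda}{\tau}\le\frac1{72C_0},\qquad\gamma_j:=(F-\ell_j)(\vm_j)\ge0,\qquad U_j:=U_{\vy}+\ell_j-\min_{\calK}(U_{\vy}+\ell_j).\]

\emph{Comparing Jensen gaps.} For a random point $X\in\calK$, write $\mathcal J_f(X):=\E f(X)-f(\E X)$. This is linear in $f$, nonnegative for convex $f$, and zero for affine $f$. By $F\preceq\kappa\psi$, \eqref{eq:Lambda}, $\Psi\preceq U_j$, and $U_j\ge0$,
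\begin{equation}\label{eq:jensen}
\mathcal J_F(X)\le\kappa\mathcal J_\psi(X)\le\frac\kappa\tau\Par{\mathcal J_\Psi(X)+\Lambda}\le\frac\kappa\tau\Par{\E U_j(X)+\Lambda}\qquad\text{for every }j .
\end{equation}

\emph{Extrapolating past the mean.} Fix $j<J$, and let $H:=\dkl(\rho_{j+1}\|\rho_j)$. Since $\log(\rho_{j+1}/\rho_j)$ equals $\ell_j-\ell_{j+1}$ up to a constant,
\begin{equation}\label{eq:H}
H\le H+\dkl(\rho_j\|\rho_{j+1})=(\ell_j-\ell_{j+1})(\vm_{j+1})+(\ell_{j+1}-\ell_j)(\vm_j)\le\gamma_{j+1}+\gamma_j .
\end{equation}
Define
\[s:=\frac1{2C_0(1+H)},\qquad\vz:=\vm_j-s(\vm_{j+1}-\vm_j).\]
We claim that $\vz$ is the mean of a density bounded by $2\rho_j$. Let $X\sim\rho_j$, and consider
\[\calZ:=\left\{\E[g(X)(X-\vm_j)]:|g|\le\tfrac12\right\}.\]
This set is compact, convex, and symmetric, with support function $\vv\mapsto\frac12\E|\inprod{\vv}{X-\vm_j}|$. Donsker--Varadhan and Fact~\ref{fact:borell} give, for every $\vv$,
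\[\inprod{\vv}{\vm_{j+1}-\vm_j}\le C_0(H+\log2)\,\E|\inprod{\vv}{X-\vm_j}| .\]
Hence $s(\vm_{j+1}-\vm_j)\in\calZ$, and by symmetry $\vz-\vm_j\in\calZ$. If $g$ represents $\vz-\vm_j$, then $(1+g-\E g)\rho_j$ is a density with mean $\vz$ that is at most $2\rho_j$. This proves the claim, and in particular $\vz\in\calK$. Jensen's inequality and Fact~\ref{fact:potential} now give
\begin{equation}\label{eq:twopoints}
U_j(\vz)\le2\E_{\rho_j}U_j\le3d,\qquad U_j(\vm_{j+1})\le\E_{\rho_{j+1}}U_j\le2d(1+H).
\end{equation}

\emph{Contraction.} Let $X'$ equal $\vm_{j+1}$ with probability $\frac s{1+s}$ and $\vz$ otherwise. Then $\E X'=\vm_j$. By \eqref{eq:twopoints}, $\E U_j(X')\le4d\le4\Lambda$, so \eqref{eq:jensen} gives $\mathcal J_F(X')\le5\theta$. The function $F-\ell_{j+1}$ is nonnegative and vanishes at $\vm_j$. We use only that it is nonnegative and that
\begin{equation}\label{eq:slack}
(F-\ell_{j+1})(\vm_j)\le\theta .
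\end{equation}
These give
\[5\theta\ge\mathcal J_F(X')=\mathcal J_{F-\ell_{j+1}}(X')\ge\frac s2\gamma_{j+1}-\theta .\]
Combining with \eqref{eq:H},
\[\gamma_{j+1}\le\frac{12\theta}s=24C_0\theta(1+H)\le\frac13\Par{1+\gamma_j+\gamma_{j+1}}.\]
Thus $\gamma_{j+1}\le\frac12(1+\gamma_j)$. Since $\gamma_0\le2R$, we get $\gamma_J\le2$.

\emph{Acceptance.} Apply \eqref{eq:jensen} to $X\sim\rho_J$, for which $\E U_J(X)\le2d$. Then
\[\E_{\rho_J}[F-\ell_J]=\gamma_J+\mathcal J_F(X)\le2+3\theta\le3 .\]
By Jensen's inequality, each draw is accepted with probability at least $e^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $L:=\log\frac{\kappa dR}\delta$, $\eta:=\frac\delta{2(d+R)}$, and $\tau:=C\kappa dL$. Then $\Lambda=O(d(L+\log C))$, so $\tau\ge72C_0\kappa\Lambda$ for large $C$. Apply Proposition~\ref{prop:outer} with $N=O(\kappa dL^2)$, and with $q=O(L)$ from Proposition~\ref{prop:inner}.
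\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Let $\vx^\star$ be the minimizer, and normalize $V(\vx^\star)=0$. Put $\kappa:=\frac\beta\alpha$ and $\psi_0:=\alpha D^\psi(\cdot\|\vx^\star)$. Since $\nabla V(\vx^\star)=\vzero$, we have $0\le\psi_0\le V\le\kappa\psi_0$. Let $r:=2d+2\log\frac2\delta$ and $\calX:=\{\psi_0<r\}$. This open convex set lies in a sublevel set of $V$, so it has finite volume and is bounded. By Fact~\ref{fact:potential},
\[1-\pi(\calX)\le\pi(V\ge r)\le2^de^{-r/2}\le\frac\delta2 .\]
Apply Theorem~\ref{thm:smooth} on $\calX$ with mirror map $\psi_0$, $F:=V-\psi_0$, $R:=\kappa r$, and accuracy $\frac\delta2$.
\end{proof}

\section{Lipschitz Targets}\label{sec:lip}

\subsection{Gibbs sampling with fewer queries than steps}

This subsection uses no convexity, and $\sfk$ may be any Markov kernel. As before, $\rho^{\vy}$ is the posterior under the prior $\rho$, and $\sfP_\rho$ is the associated Gibbs sampler. Let $\nu$ be a known law. For bounded $f$ let $\nu_f\propto e^{-f}\nu$, whose posteriors are $\propto e^{-f}\nu^{\vy}$. The target is $\nu_F$, where $F=\E_if_i$ and all of these functions are bounded. Let $\clip$ denote projection onto $[-1,1]$.

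\begin{algorithm2e}[ht]
\caption{One block step}
\label{alg:block}
\DontPrintSemicolon
\textbf{Input:} current point $\vx_0$, block length $T$\;
Run $T$ steps of $\sfP_\nu$ from $\vx_0$, obtaining $\vx_T$\;
Draw $P\sim\textup{Poisson}(1)$ and independent indices $i_1,\dots,i_P$\;
\textbf{Return} $\vx_T$ with probability $\prod_{j=1}^P\frac12\Par{1-\clip(f_{i_j}(\vx_T)-f_{i_j}(\vx_0))}$, and otherwise $\vx_0$
\end{algorithm2e}

One block step makes two value queries in expectation, whatever the value of $T$. The Gibbs sampler for $\nu_F$ needs about $1/\lambda$ steps, where $\lambda$ is its spectral gap. We show that about $\sigma^2/\lambda$ block steps suffice, where $\sigma$ is the scale on which the $f_i$ fluctuate under a posterior.

\begin{proposition}\label{prop:block}
Let $S\ge1$, $M\ge2$, $\delta\in(0,\frac12)$, and $L:=C\log\frac{SM}\delta$. Suppose the following hold for some $\sigma\in(0,\frac1L]$.
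\begin{enumerate}
\item[(i)] Every posterior $\rho=\nu^{\vy}$ satisfies \eqref{eq:conc} for $f=F$ and for every $f=f_i$.
\item[(ii)] $\sfP_{\nu_F}$ has spectral gap $\lambda\ge\sigma^2/S$.
\end{enumerate}
Let $T:=\lfloor\frac1{8L\sigma^2}\rfloor$. From any law $\mu$ with $\chi^2(\mu\|\nu_F)\le M$, running Algorithm~\ref{alg:block} exactly $n:=\lceil80LS\log\frac M\delta\rceil=O(SL^2)$ times gives a law within total variation distance $\delta$ of $\nu_F$.
\end{proposition}
\begin{proof}
Let $\sfA$ be the kernel of Algorithm~\ref{alg:block}. We compare it with an exactly reversible kernel $\sfB$ that is used only in the analysis.

\emph{Likelihood ratios and time reversal.} Write $\omega=(\vx_0,\vy_0,\vx_1,\dots,\vy_{T-1},\vx_T)$ for a path, and $\bar\omega$ for the reversed path. From any starting point, the density of the path law of $\sfP_{\nu_f}$ with respect to that of $\sfP_\nu$ is
\[Z_f(\omega):=\prod_{j=0}^{T-1}\frac{e^{-f(\vx_{j+1})}}{\E_{\nu^{\vy_j}}e^{-f}} .\]
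The product of the denominators is unchanged by reversal, so
\begin{equation}\label{eq:reversal}
\Delta_f(\omega):=f(\vx_T)-f(\vx_0)=\log Z_f(\bar\omega)-\log Z_f(\omega).
\end{equation}
Let $\PP$ be the path law of $\sfP_\nu$ started from $\vx_0\sim\nu_F$, and let $\PP':=Z_F\PP$. Their expectations are $\E$ and $\E'$. Then $\PP'$ is the stationary path law of $\sfP_{\nu_F}$, so it is invariant under reversal.

\emph{The ratios are rarely far from one.} Let $f$ be $F$ or some $f_i$, and let $c(t)\ge0$ be the left side of \eqref{eq:conc} for $\rho=\nu^{\vy_j}$. Given the path up to $\vy_j$, the $t$-th moment of the $j$-th factor of $Z_f$ is $\exp(c(-t)-tc(-1))$. Hence, by (i),
\[\E Z_f^t\le\exp\Par{2Tt^2\sigma^2}\le\exp\Par{\frac{t^2}{4L}}\qquad\text{for }1\le|t|\le L .\]
Let $\xi_f:=\max\{0,|\log Z_f|-\frac12\}$ and $\zeta:=e^{-L/8}$. Markov's inequality with $t=\pm L$ gives $\PP(\xi_f>u)\le2\zeta^2e^{-Lu}$ for $u\ge0$. So both $\PP(\xi_f>0)$ and $\E\xi_f^2$ are at most $2\zeta^2$. Since $\E Z_F^2\le2$, Cauchy--Schwarz gives
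\begin{equation}\label{eq:xi}
\PP'(\xi_f>0)\le2\zeta,\qquad\E'\xi_f\le2\zeta .
\end{equation}
Define the reversal-invariant event $\calG:=\{\xi_F(\omega)=\xi_F(\bar\omega)=0\}$. On $\{\xi_F=0\}$ we have $\PP\le\sqrt e\,\PP'$, so
\begin{equation}\label{eq:good}
\PP'(\calG^c)\le4\zeta,\qquad\PP(\calG^c)\le2\zeta^2+4\sqrt e\,\zeta\le9\zeta .
\end{equation}

\emph{The ideal kernel.} Let $b(\omega):=(eZ_F(\omega)Z_F(\bar\omega))^{-1/2}$ on $\calG$, and $b:=1$ elsewhere. Then $b$ is reversal-invariant and takes values in $[\frac1e,1]$. Let $\sfB$ run $T$ steps of $\sfP_{\nu_F}$, move to the endpoint with probability $b(\omega)$, and otherwise stay in place. This kernel is reversible for $\nu_F$, with Dirichlet form
\[g\mapsto\tfrac12\E'\left[b\cdot(g(\vx_T)-g(\vx_0))^2\right].\]
This form lies between $\frac1e$ and $1$ times that of the positive semidefinite kernel $(\sfP_{\nu_F})^T$. So $\sfB$ is positive semidefinite. Using $T\ge\frac1{16L\sigma^2}$ and (ii), its spectral gap is at least
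\[\frac{1-(1-\lambda)^T}e\ge\frac{\min\{1,\lambda T\}}5\ge\frac1{80LS}.\]
It follows that $\chi^2(\mu\sfB^n\|\nu_F)\le\delta^2$, and so $\dtv(\mu\sfB^n,\nu_F)\le\frac\delta2$.

\emph{Comparing the kernels.} Let $\bar\Delta:=\E_i\clip(\Delta_{f_i})\in[-1,1]$. Averaging over $P$ and the indices, $\sfA$ accepts the path $\omega$ with probability
\[a(\omega)=\exp\Par{\frac{1-\bar\Delta}2-1}=\exp\Par{-\frac{1+\bar\Delta}2}.\]
Relative to the path law of $\sfP_\nu$, the paths accepted by $\sfA$ have density $a$, and those accepted by $\sfB$ have density $bZ_F$. Therefore
\[\eps(\vx):=\dtv(\sfA(\vx,\cdot),\sfB(\vx,\cdot))\le\E\left[|a-bZ_F|\;\middle|\;\vx_0=\vx\right].\]
On $\calG$, identity \eqref{eq:reversal} gives $|\Delta_F|\le1$ and $bZ_F=\exp(-\frac{1+\Delta_F}2)$. Using \eqref{eq:reversal} again for each $f_i$, on $\calG$ we have
\[|a-bZ_F|\le\tfrac12|\bar\Delta-\Delta_F|\le\tfrac12\E_i\max\{0,|\Delta_{f_i}|-1\}\le\tfrac12\E_i\left[\xi_{f_i}(\omega)+\xi_{f_i}(\bar\omega)\right].\]
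By \eqref{eq:xi} and reversal invariance of $\PP'$, the event $\calG$ contributes at most $2\sqrt e\,\zeta\le4\zeta$ to $\E|a-bZ_F|$. Off $\calG$ we have $|a-bZ_F|\le1+Z_F$, which contributes at most $13\zeta$ by \eqref{eq:good}. Thus $\E_{\nu_F}\eps^2\le\E_{\nu_F}\eps\le17\zeta$.

Finally, $\mu\sfA^n-\mu\sfB^n=\sum_{j<n}\mu\sfB^j(\sfA-\sfB)\sfA^{n-1-j}$, and $\chi^2(\mu\sfB^j\|\nu_F)\le M$ for every $j$. By Cauchy--Schwarz,
\[\dtv(\mu\sfA^n,\mu\sfB^n)\le\sum_{j<n}\E_{\mu\sfB^j}\,\eps\le n\sqrt{17(1+M)}\,e^{-L/16}.\]
This is at most $\frac\delta2$ when $C$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}\label{ssec:lipproof}

For our chain, $\sigma^2$ and $\lambda$ both scale like $\frac1\tau$. We can therefore take $\tau$ as large as the approximation of $\psi$ requires, at no cost in queries.

\begin{proof}[Proof of (1) and (2)]
For (2), set $M:=2$. Choose $\eta:=\frac{\delta^2}{16(1+M)(d+R)}$, so that $1-\pi(\calK)\le\frac{\delta^2}{16(1+M)}$. Let $\nu\propto\exp(-\psi)$ on $\calK$, so that $\nu_F$ is $\pi$ conditioned on $\calK$. Put $\sigma^2:=2G^2/\tau$ and $S:=8G^2$. Take $\tau$ so large that $\tau\ge\Lambda$, that \eqref{eq:gradbound} holds, and that $\sigma\le\frac1L$ in each use of Proposition~\ref{prop:block} below. This is possible because $L$ does not depend on $\tau$.

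We check the hypotheses of Proposition~\ref{prop:block} for $tF=\E_i[tf_i]$, for every $t\in[0,1]$. Each posterior $\nu^{\vy}$ has potential $\succeq\Psi$, so it satisfies a $1$-$\Psi$-PI. Fact~\ref{fact:conc} and \eqref{eq:gradbound} then give (i). The potential of $\nu_{tF}$ differs from $tF+\frac1\tau\Psi$ by a function of oscillation at most $1$. By Fact~\ref{fact:bl},
\begin{equation}\label{eq:pi}
\nu_{tF}\text{ satisfies a }\tfrac1{e\tau}\text{-}\Psi\text{-PI}.
\end{equation}
Fact~\ref{fact:gap} gives $\lambda\ge\frac1{e\tau+1}\ge\frac1{4\tau}=\sigma^2/S$, which is (ii).

For (1), Cauchy--Schwarz gives $\mu(\calK)\ge1-\frac\delta4$. If the initial sample lies outside $\calK$, return it. Otherwise its conditional law has $\chi^2$ divergence at most $\frac{1+M}{\mu(\calK)^2}-1\le3M$ from $\nu_F$, and we apply Proposition~\ref{prop:block} with accuracy $\frac\delta2$.

For (2), let $N:=\lceil6G\rceil$ and $\pi_j:=\nu_{jF/N}$. By \eqref{eq:pi}, \eqref{eq:gradbound}, and Fact~\ref{fact:conc}, $F$ satisfies \eqref{eq:conc} under $\pi_j$ with $3G$ in place of $\sigma$. Together with Jensen's inequality, this gives
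\[1+\chi^2(\pi_{j-1}\|\pi_j)=\frac{\E_{\pi_j}e^{2F/N}}{(\E_{\pi_j}e^{F/N})^2}\le\exp\Par{\frac{36G^2}{N^2}}\le e .\]
Draw a sample from $\pi_0=\nu$, which needs no queries. Then apply Proposition~\ref{prop:block} to $\pi_1,\dots,\pi_N$ in turn, with accuracy $\frac\delta{2N}$. Stage $j$ is a Markov kernel that maps $\pi_{j-1}$ to within $\frac\delta{2N}$ of $\pi_j$, so the errors sum to at most $\frac\delta2$. The number of queries is $O(NG^2\log^2\frac G\delta)$.
\end{proof}

For the last part we use Algorithm~\ref{alg:outer} with a known backward step.

\begin{fact}[Proposition 1, \cite{GLL+25}]\label{fact:reject}
Let $\delta'\in(0,1)$, let every $f_i$ be $G$-Lipschitz in $\norm{\cdot}$, and let $U$ be $\tau$-strongly convex in $\norm{\cdot}$ on a convex body, with $\tau\ge10^4G^2\log\frac1{\delta'}$. One can sample within total variation distance $\delta'$ of the density $\propto\exp(-F-U)$ using, in expectation, $O(1)$ value queries and $O(1)$ samples from the density $\propto\exp(-U)$.
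\end{fact}

\begin{proof}[Proof of (3)]
Let $L:=\log\frac{GdR}\delta$, $\eta:=\frac\delta{2(d+R)}$, and $\tau:=C(G^2+d)L$. Let $N=O(\tau L)$ be as in Proposition~\ref{prop:outer}. For large $C$ we have $\tau\ge\Lambda$ and $\tau\ge10^4G^2\log\frac{60N}\delta$. By Lemma~\ref{lem:curvature}, $U_{\vy}$ is $\tau$-strongly convex. So Fact~\ref{fact:reject} lets us apply Proposition~\ref{prop:outer} with $q=O(1)$.
\end{proof}

\paragraph{Optimality.} Let $\calX=(-1,1)$, $\psi(x)=\frac12x^2$, and $G\ge2$. Let each $f_i(x)$ be $Gx$ or $-Gx$, with probabilities chosen so that either $F(x)=x$ or $F(x)=-x$. The two targets are at constant total variation distance, and the uniform law is an $O(1)$-warm start for both. Each queried index reveals one coin with success probability $\frac12\pm\frac1{2G}$, and so contributes $O(G^{-2})$ to the KL divergence between the two transcripts. Hence $\Omega(G^2)$ expected queries are needed when $\delta$ is a small constant.

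\section{Private Convex Optimization in General Norms}\label{sec:dp}

Let $\calX\subset\R^d$ be a convex body and $\norm{\cdot}$ any norm. Let $r$ be $1$-strongly convex in $\norm{\cdot}$, with $\osc_{\calX}r\le\Theta$. We receive $n$ independent convex losses $f_1,\dots,f_n$ from a common distribution, each $G$-Lipschitz in $\norm{\cdot}$. In DP-ERM we minimize $F_{\textup{erm}}:=\frac1n\sum_if_i$, and in DP-SCO we minimize the population loss $\E f_1$. In both, the output must be $(\eps,\delta)$-differentially private (DP): changing one $f_i$ raises the probability of any event from $p$ to at most $e^\eps p+\delta$. We take $\eps\in(0,1)$ and $\delta\in(0,\frac1{10})$, and define
\[Q:=\frac{n^2\eps^2}{2\log\frac1{2\delta}}\quad\text{for DP-ERM},\qquad Q:=\min\left\{\frac{n^2\eps^2}{\log\frac1{2\delta}},\,nd\right\}\quad\text{for DP-SCO}.\]

\begin{fact}[Theorems 3 and 4, \cite{GLL+23}]\label{fact:dp}
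For each of the two problems there is an explicit $k\le\frac{\sqrt{2dQ}}{G\sqrt\Theta}$ such that, with $\mu:=kG^2/Q$, a sample from the density $\propto\exp(-k(F_{\textup{erm}}+\mu r))$ on $\calX$ is $(\eps,\delta)$-DP and has expected excess risk $O(G\sqrt{\Theta d/Q})$.
\end{fact}

\begin{corollary}\label{cor:dp}
For every norm and every such $r$, there are $(\eps,\delta)$-DP algorithms for DP-ERM and DP-SCO with expected excess risks
\[O\Par{G\sqrt\Theta\cdot\frac{\sqrt{d\log(1/\delta)}}{n\eps}}\qquad\text{and}\qquad O\Par{G\sqrt\Theta\cdot\Par{\frac1{\sqrt n}+\frac{\sqrt{d\log(1/\delta)}}{n\eps}}},\]
respectively. Each makes $O(Q\log^2\frac{nd}\delta)$ value queries in expectation, and needs no warm start.
\end{corollary}
\begin{proof}
Both risk bounds equal $O(G\sqrt{\Theta d/Q})$. By strong convexity, $\calX$ has diameter at most $\sqrt{8\Theta}$. So if $Q<d$, any fixed point attains the bound.

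If $Q\ge d$, apply Theorem~\ref{thm:lip}(3) with $F=kF_{\textup{erm}}$, $\psi=k\mu r$, and the norm $\sqrt{k\mu}\norm{\cdot}$. In this norm the squared Lipschitz constant is $kG^2/\mu=Q$, and
\[\osc\,\psi+\osc\,F\le k\mu\Theta+kG\sqrt{8\Theta}\le2d+4\sqrt{dQ}.\]
Accuracy $\delta/n$ therefore costs $O(Q\log^2\frac{nd}\delta)$ queries. The sampling error adds $O(G\sqrt\Theta/n)$ to the risk, and weakens privacy to at worst $(\eps,5\delta)$. Rescaling $\delta$ finishes the proof.
\end{proof}

This is the Euclidean bound of \cite{GLL22}, where a nearly matching lower bound is also proved; see \cite[Appendix A]{GLL+25} for $\ell_p$ lower bounds. In particular, Corollary~\ref{cor:dp} removes the warm start assumption from \cite[Corollary 2]{GST26} and covers Schatten norms, using the standard regularizers of mirror descent.

\section{Conclusion}\label{sec:conclusion}

The hypotheses under which mirror descent optimizes also suffice for high-accuracy sampling with few queries. Three gaps remain.

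\paragraph{Dimension dependence.} We do not know whether the factor $d$ in Theorem~\ref{thm:smooth} is necessary for some mirror map. It is not necessary for the quadratic one. Appendix~\ref{app:lower} shows that a better uniform approximation of $\tau\psi$ by an LLT cannot remove it.

\paragraph{Cold starts when $G^2\ll d$.} In this range, and under (b) in general, Theorem~\ref{thm:lip} is optimal only from a warm start. The kernel $\sfB$ of Proposition~\ref{prop:block} inherits a spectral gap from the Gibbs sampler, but we do not know an analog of Lemma~\ref{lem:threepoint} for it.

\paragraph{Running time.} Our steps that involve only $\psi$ rely on generic log-concave sampling and integration. Fast implementations for particular mirror maps, as \cite{GSTY26} gives for the logarithmic barrier, would be valuable.

\appendix

\section{Necessity of the Additive Error}\label{app:lower}

We show that the $d\log\tau$ dependence in Proposition~\ref{prop:smoothing} cannot be improved by any other distribution over tilts.

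\begin{proposition}
Let $d\ge2$ and $\tau\ge Cd^3$. Let $\psi=\norm{\cdot}_2$, and let $\pi$ be a positive density on the closed unit ball. If a function $\Psi$ on the ball and a random tilt $Y$ satisfy $\E[\tilt_Y(\exp(-\Psi)\pi)]=\pi$ pointwise, then
\[\osc(\Psi-\tau\psi)\ge\frac{d-1}{16}\log\tau-1 .\]
\end{proposition}
\begin{proof}
Call the oscillation $B$. We may assume $B\le d\log\tau$. The hypothesis implies that $e^{\Psi(\vx)}=\int e^{\inprod{\vx}{\vy}}m(\dd\vy)$ for a positive measure $m$. Let $\sfk_{\vx}:=e^{\inprod{\vx}{\cdot}-\Psi(\vx)}m$. For a unit vector $\vu$, convexity of $\Psi$ and linearity of $\psi$ along the ray give
\[\dkl(\sfk_{\vu/2}\|\sfk_{\vzero})=D^\Psi(\vzero\|\tfrac{\vu}2)\le\Psi(\vzero)-2\Psi(\tfrac{\vu}2)+\Psi(\vu)\le2B .\]
Let $s:=\tau^{-1/4}$. A spherical cap of radius $s$ has normalized area at most $s^{d-1}$, so there are $N:=\lceil s^{-(d-1)}\rceil$ unit vectors $\vu_j$ at pairwise distance at least $s$. For $j\ne l$ we have $\frac12\norm{\vu_j+\vu_l}_2\le1-\frac{s^2}8$, and Markov's inequality gives
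\[\sfk_{\vu_j/2}\Par{\inprod{\vy}{\vu_l-\vu_j}\ge0}\le\exp\Par{\Psi\Par{\tfrac{\vu_j+\vu_l}4}-\Psi\Par{\tfrac{\vu_j}2}}\le\exp\Par{B-\frac{\sqrt\tau}{16}}\le\frac1{2N},\]
where the last step uses $\tau\ge Cd^3$. So the disjoint sets
\[A_j:=\{\vy:\inprod{\vy}{\vu_j}>\inprod{\vy}{\vu_l}\text{ for all }l\ne j\}\]
satisfy $\sfk_{\vu_j/2}(A_j)\ge\frac12$. Some $j$ has $\sfk_{\vzero}(A_j)\le\frac1N$. Data processing then gives $2B\ge\frac12\log N-\log2$, which implies the claim.
\end{proof}

\section{Remarks on Running Time}\label{app:time}

Our theorems concern queries, and their proofs do not use this appendix. Here we outline, without a full error analysis, how the remaining work reduces to standard routines that are polynomial in $d$, $R$, $\kappa$, $G$, $M$, and $\frac1\delta$. This applies to Theorem~\ref{thm:smooth} and to Theorem~\ref{thm:lip} under (a), where $\tau$ and $\frac1\eta$ are polynomially bounded. Under (b) we have no quantitative bound on $\tau$.

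Suppose we have a value oracle for $\psi$ and a membership oracle for $\calX$, in coordinates where \eqref{eq:john} holds with $d$ replaced by a polynomial in $d$. This replacement changes only the constants in our bounds.

Evaluating $\vhi$ is a convex program. The potential $g_{\vx}$ of $\sfk_{\vx}$ is convex and Lipschitz, and grows at the rate \eqref{eq:growth}. So $\sfk_{\vx}$ can be sampled, and $\Psi(\vx)$ estimated, to any inverse polynomial accuracy \cite{AK91,LV06}. Every other density that we sample without queries is log-concave on $\calK$, with a potential built from $\Psi$, $\psi$, and a known affine function. The same routines apply to these.

The means in Algorithm~\ref{alg:inner} can be estimated by averaging samples. Since $F$ is $\frac R\eta$-Lipschitz on $\calK$, a tangent at any point of $\calK$ within distance $\frac{\theta\eta}{2R}$ of $\vm_j$ satisfies \eqref{eq:slack}, which is all that Proposition~\ref{prop:inner} uses. None of these approximations changes the order of the number of queries to $F$.

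\end{document}
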